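\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcounter{tbox}
\newcommand{\sta}[1]{\par\medskip\refstepcounter{tbox}\noindent(\thetbox)\ \emph{#1}\par\medskip}
\newcommand{\FH}{\tilde{\mathcal F}_H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}

\title[Basic obstructions and induced subdivisions]{Basic obstructions in graphs\\ with no induced subdivision of $H$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A class of graphs is \emph{clean} if each of its members of large treewidth has an induced subgraph that is a large complete graph, complete bipartite graph, subdivided wall or line graph of a subdivided wall. Abrishami, Alecu, Chudnovsky, Hajebi and Spirkl proved that excluding four types of ``connectifications'' of a subdivided star forest gives a clean class. They deduced that the graphs with no induced subdivision of $H$ form a clean class when $H$ consists of one subdivided double star and any number of subdivided stars.

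We determine all graphs $H$ with this property. We also show that only two of the four types of connectification have to be excluded, and that neither of the two can be dropped. The main ingredient concerns graphs that have none of the four obstructions above and no large complete bipartite induced minor: if their treewidth is large, they contain an induced subdivision of any given outerplanar graph in which one vertex meets all cycles.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Background}
Graphs are finite and simple, and $G$ \emph{contains} $H$ if $H$ is isomorphic to an induced subgraph of $G$.

For subgraphs, large treewidth has a single cause, namely a large subdivided wall. For induced subgraphs there are at least four. The \emph{$t$-basic obstructions} are $K_t$, $K_{t,t}$, the subdivisions of the $(t\times t)$-wall, and the line graphs of these subdivisions. A graph is \emph{$t$-clean} if it contains none of them, and a class is \emph{clean} if its $t$-clean members have bounded treewidth for each $t$. Not every class is clean, as shown by the graphs of Pohoata and Davies \cite{davies,pohoata}, the ``occultations'' of Bonamy et al.\ \cite{bonamy}, and the layered wheels of Sintiari and Trotignon \cite{st}.

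Abrishami, Alecu, Chudnovsky, Hajebi and Spirkl \cite{tw7} found a large supply of clean classes. A \emph{branch vertex} is a vertex of degree at least three, and a \emph{subdivided star} is a tree with at most one branch vertex. It is \emph{rooted} at its branch vertex, or at any one vertex if it is a path. Let $F$ be a forest of rooted subdivided stars, with roots $r_1,\dots,r_\theta$ where $\theta\ge2$. A \emph{$\sigma$-connectification} of $F$ is obtained by connecting the roots, in this order, through a graph of one of four types: a subdivided star, a path, a subcubic caterpillar, or the line graph of such a caterpillar. The number $\sigma$ is a lower bound on the lengths of the connecting paths; see \cite[Section 4]{tw7}. The main theorem of \cite{tw7} reads as follows.

\begin{theorem}[{\cite[Theorem 4.1]{tw7}}]\label{old}
For all $F$ and $\sigma$, the graphs containing no $\sigma$-connectification of $F$ form a clean class.
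\end{theorem}

For a non-null graph $H$, let $\FH$ be the class of graphs that contain no subdivision of $H$. Theorem~\ref{old} gives the second half of the next statement.

\begin{theorem}\label{known}
The class $\FH$ is clean if $H$ is a cycle \cite{glppr,weissauer}, or if $H$ is a forest in which one component has at most two branch vertices and the others have at most one \cite{tw7}.
\end{theorem}

Since then, Alecu, Chudnovsky, Hajebi and Spirkl have characterized the clean classes defined by finitely many forbidden induced subgraphs \cite{tw13}. In general $\FH$ is not of this form. They also found the non-basic obstructions that arise when one excludes many pairwise anticomplete cycles \cite{tw9}, or many cycles through a common vertex \cite{tw12}. Chudnovsky, Hajebi and Spirkl showed that a $t$-clean graph with a large complete bipartite induced minor contains one of two kinds of ``constellation'' \cite{tw16}. The remaining $t$-clean graphs of large treewidth, which include the layered wheels, are less well understood. They contain two anticomplete sets of large treewidth \cite{tw17}, and a large subdivided binary tree or the line graph of one \cite{tw18}.

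\subsection*{Our results}
We decide, for every graph $H$, whether $\FH$ is clean. The answer uses the following notions.

A \emph{web} is a graph with a specified non-empty stable set of \emph{hubs}, such that no two hubs have a common neighbor, and deleting the hubs leaves a disjoint union of paths, called \emph{strands}. A \emph{tuft} of a hub $u$ is a component of the graph induced on the neighbors of $u$, so it is a subpath of a strand. A web is
\begin{itemize}
\item a \emph{chain} if its hubs can be numbered $u_1,u_2,\dots$ so that the successive tufts on each strand belong to $u_i,u_{i+1},u_{i+2},\dots$ for some $i$;
\item a \emph{flower} if it has a hub, the \emph{center}, such that each strand has at most one tuft that does not belong to the center.
\end{itemize}
For $\rho\ge 0$, we speak of a \emph{$\rho$-chain} or \emph{$\rho$-flower} if every tuft has at most $\rho+1$ vertices, and has exactly $\rho+1$ vertices unless it contains an end of its strand.

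\begin{theorem}\label{char}
The class $\FH$ is clean if and only if $H$ is outerplanar and, for every $\rho\ge0$, some subdivision of $H$ is a $\rho$-chain and some subdivision of $H$ is a $\rho$-flower.
\end{theorem}

All values $\rho\ge|V(H)|$ give the same condition. Graphs with triangles can behave delicately. For instance, if $H$ is a path on $n$ vertices together with a vertex adjacent to all of them, then $\FH$ is clean exactly when $n\le5$. Without triangles the answer is short.

\begin{corollary}\label{trifree}
If $H$ is triangle-free, then $\FH$ is clean if and only if $H$ is outerplanar and some subdivision of $H$ arises from a forest of rooted subdivided stars by adding any number of internally disjoint paths from one root to at most two other roots.

In particular, if $H$ is a forest, then $\FH$ is clean if and only if one component of $H$ has at most three branch vertices and the others have at most one.
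\end{corollary}

We also obtain the sharp form of Theorem~\ref{old}. A $\sigma$-connectification of \emph{star type} is made from $F$ by joining a new vertex to every root by a path of length at least $\sigma$. One of \emph{path type} is made by joining $r_i$ to $r_{i+1}$ by such a path, for each $i<\theta$.

\begin{theorem}\label{twotypes}
For all $F$ and $\sigma$, the graphs containing no $\sigma$-connectification of $F$ of star type or path type form a clean class. If $\theta\ge4$ and every root has degree at least two in $F$, then excluding only one of these two types does not give a clean class.
\end{theorem}

Most of the work goes into graphs with no large complete bipartite induced minor. A \emph{fan-tree} is a graph that can be built from a single vertex, its \emph{root}, by repeating the following step: choose a vertex $v$, add a new path, and join $v$ to the first vertex of this path and to any of its other vertices. Every tree is a fan-tree, and every outerplanar graph in which one vertex meets all cycles is contained in a fan-tree.

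\begin{theorem}\label{fantree}
For all $s,t\ge1$ and every fan-tree $F$, every $t$-clean graph of sufficiently large treewidth has $K_{s,s}$ as an induced minor or contains a subdivision of $F$.
\end{theorem}

To prove this, we take many disjoint paths leaving one vertex and traverse them simultaneously. After applying Ramsey's theorem, the paths come into contact one at a time, and those already in contact keep touching each other. This forces a long sequence of separating balls of bounded radius. Near each ball, the coarse Menger theorem for two paths \cite{ahjkw,gp} lets us join two incoming paths at a single vertex from which many disjoint paths continue. These vertices become the vertices of $F$.

\subsection*{Outline of the paper}
Section~\ref{prelim} fixes terminology. Section~\ref{constructions} proves the ``only if'' direction of Theorem~\ref{char}. In Section~\ref{statement} we state the main result, Theorem~\ref{main}, and derive Theorem~\ref{char}, Corollary~\ref{trifree} and Theorem~\ref{twotypes}. Section~\ref{constellations} treats constellations. Sections~\ref{sweeping} and~\ref{balls} prepare the proof of Theorem~\ref{fantree}, which is given in Section~\ref{growing}. Section~\ref{final} puts the pieces together.

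\section{Preliminaries}\label{prelim}

\subsection*{Paths and neighborhoods}
We identify induced subgraphs with their vertex sets, and paths in a graph are always induced. Two sets of vertices are \emph{anticomplete} if they are disjoint and no edge joins them; otherwise they \emph{touch}. An \emph{$A$--$B$ path} is a path that meets $A$ exactly in its first vertex and $B$ exactly in its last. Every connected set meeting $A$ and $B$ contains one. A \emph{linkage} from $A$ to $B$ is a set $\cL$ of disjoint $A$--$B$ paths, and $V(\cL)$ is their union. We write $N(z)$ for the set of neighbors of $z$, and $N^r[z]$ for the set of vertices at distance at most $r$ from $z$. A \emph{claw center} is a vertex with three pairwise non-adjacent neighbors. A \emph{diamond} is $K_4$ minus an edge.

\subsection*{Ramsey arguments}
We do not compute constants. Within a proof, a set is \emph{large} (or has \emph{many} members) if its size can be made as large as needed by increasing the constant whose existence is asserted. The next lemma is a result of Lozin and Razgon combined with Ramsey's theorem.

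\begin{lemma}[\cite{lozin}; see {\cite[Lemma 8.2]{tw7}}]\label{smallsets}
For all $a,n,t$ there exists $\nu$ such that among any $\nu$ disjoint sets of at most $a$ vertices in a $t$-clean graph, some $n$ are pairwise anticomplete.
\end{lemma}

\subsection*{Constellations}
An \emph{$n$-constellation} $(S,\cL)$ is a graph consisting of a stable set $S$ of $n$ vertices and a set $\cL$ of $n$ pairwise anticomplete paths disjoint from $S$, where every vertex of $S$ has a neighbor in every path. It has a $K_{n,n}$ minor, and so its treewidth is at least $n$. It is \emph{$d$-ample} if, on each path, neighbors of distinct vertices of $S$ are at distance at least $d$. By a \emph{subpath} we mean a subpath of a member of $\cL$. The constellation is
\begin{itemize}
\item \emph{interrupted} if $S$ can be ordered so that, whenever $u<u'<v$, every subpath containing neighbors of both $u$ and $u'$ contains a neighbor of $v$;
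\item \emph{$q$-zigzagged} if $S$ can be ordered so that, whenever $u<v$, every subpath containing neighbors of both $u$ and $v$ contains neighbors of all but at most $q-1$ of the vertices between $u$ and $v$.
\end{itemize}

\begin{theorem}[Chudnovsky, Hajebi and Spirkl {\cite[Theorem 2.3]{tw16}}]\label{xvi}
For all $n,t$ there exists $s$ such that every $t$-clean graph with $K_{s,s}$ as an induced minor contains an $n$-ample $n$-constellation that is interrupted or $2t^2$-zigzagged.
\end{theorem}

\section{Four constructions}\label{constructions}

The conditions in Theorem~\ref{char} come from four families of $6$-clean graphs with unbounded treewidth. Two of them force outerplanarity, through the following observation.

\begin{lemma}\label{apex}
Suppose that some subdivision of $H$ is a $0$-flower. Then some vertex $x$ of $H$ meets all cycles. Moreover, either $H$ is outerplanar and is contained in a fan-tree, or $H$ is not outerplanar and contains a subdivision of $K_{2,3}$ or $K_{1,1,3}$.
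\end{lemma}

\begin{proof}
Deleting the center of a $0$-flower leaves a forest. Let $x$ be the center if it is a vertex of $H$, and otherwise an end of the edge of $H$ on which the center lies.

Suppose that in each component of $H-x$ the neighbors of $x$ lie on a path. Join each component with no neighbor of $x$ to $x$ through a new vertex. The result is a fan-tree with root $x$, and fan-trees are outerplanar. Otherwise, some component has a vertex $y$ from which three different branches contain neighbors of $x$. Follow each of them as far as a nearest such neighbor. With $x$, this gives an induced subdivision of $K_{1,1,3}$ if $xy$ is an edge, and of $K_{2,3}$ if not.
\end{proof}

The next construction is a variant of the layered wheel of Chudnovsky, Fischer, Hajebi, Spirkl and Walczak \cite{simple}.

\begin{lemma}\label{nobook}
There are $6$-clean graphs of arbitrarily large treewidth that contain no subdivision of $K_{1,1,3}$.
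\end{lemma}

\begin{proof}
For $1\le i<2^n$, take a vertex $v_i$, and put $\ell(i)=j$ if $i$ is an odd multiple of $2^{n-j}$. For $1\le j\le n$, form a path $P_j$ by running through the numbers $i$ with $\ell(i)\le j$ in increasing order. If $\ell(i)=j$, the path uses $v_i$. If $\ell(i)<j$, it uses a \emph{triple} of three new consecutive vertices, each adjacent to $v_i$. These two cases alternate along $P_j$. Call the resulting graph $D$. The paths $P_1,\dots,P_n$ are disjoint and pairwise touch, so $D$ has treewidth at least $n-1$.

\sta{\label{outer}Every triangle-free induced subgraph $K$ of $D$ with minimum degree at least two is a subdivision of a simple outerplanar graph.}

Delete the vertices $v_i$ from $K$. Each remaining component lies in a triple. It is an end of the triple if the vertex adjacent to the whole triple is in $K$, and it is the whole triple otherwise. In both cases it is the interior of a subdivided edge $v_av_b$, with $a<b$, and it lies in $P_j$ for $j=\max\{\ell(a),\ell(b)\}$. Hence no two of these edges are parallel. Also, $\ell(c)>j$ whenever $a<c<b$ and $v_c\in K$. So there are no edges $v_av_b$ and $v_{a'}v_{b'}$ with $a<a'<b<b'$, since these would give both $\ell(a')>\ell(b)$ and $\ell(b)>\ell(a')$. Thus \eqref{outer} holds.\medskip

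By \eqref{outer}, $D$ contains no $K_{3,3}$, no subdivided $(6\times6)$-wall and no subdivision of $K_{2,4}$. It has no $K_4$. Every triangle uses the middle vertex of a triple, so in a diamond-free induced subgraph every triangle has a vertex of degree two. This excludes line graphs of subdivided $(6\times 6)$-walls, and so $D$ is $6$-clean. Finally, all claw centers of $D$ are among the $v_i$, which are pairwise non-adjacent. An induced subdivision of $K_{1,1,3}$ would therefore be a subdivision of $K_{2,4}$.
\end{proof}

\begin{theorem}\label{onlyif}
If $\FH$ is clean, then $H$ satisfies the conditions of Theorem~\ref{char}.
\end{theorem}

\begin{proof}
Every $6$-clean graph of large treewidth contains a subdivision of $H$. Let $h=|V(H)|$ and fix $\rho$. For a word $\omega$ using the letters $1,\dots,n$, define an $n$-constellation $C(\omega)$ with $S=\{x_1,\dots,x_n\}$ as follows. Each path has one \emph{block} of $\rho+1$ vertices for each position of $\omega$, with one further vertex between consecutive blocks. The vertex $x_i$ is adjacent to all vertices of the blocks whose letter is $i$.

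Regard a subdivision $H'$ of $H$ in $C(\omega)$ as a web with hub set $S\cap H'$. Its tufts have the sizes required of a $\rho$-chain or $\rho$-flower. (If $S\cap H'=\emptyset$, then $H'$ is a disjoint union of paths, and we take one end of one path as the only hub.)

For $\omega=12\cdots n$, we obtain a Pohoata--Davies graph, which is $4$-clean \cite[Theorem 3.1]{tw7}. So $H'$ exists for large $n$, and it is a $\rho$-chain.

Next, start from the word $1$, and for $i=2,\dots,n$ in turn insert $h+1$ copies of $i$ at both ends and between every two consecutive letters. Now $C(\omega)$ is $1$-ample and interrupted, and so it is $6$-clean \cite[Section 4]{tw16}. Again $H'$ exists for large $n$. Let $x_j$ be its hub of largest index. A strand with two tufts not belonging to $x_j$ would pass through $h+1$ blocks with letter $j$, giving $H'$ more than $h$ branch vertices. So $H'$ is a $\rho$-flower with center $x_j$.

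Sintiari and Trotignon \cite{st} constructed triangle-free graphs of arbitrarily large treewidth that contain no subdivision of $K_{2,3}$, and such graphs are $6$-clean. By this and Lemma~\ref{nobook}, $H$ contains no subdivision of $K_{2,3}$ or $K_{1,1,3}$. Hence $H$ is outerplanar by Lemma~\ref{apex}.
\end{proof}

\section{Tame webs and statement of the main result}\label{statement}

A tuft is \emph{trivial} if it has one vertex. A web is \emph{plain} if every tuft contains an end of its strand and no strand has two tufts of the same hub. In a plain web, a strand with two tufts \emph{joins} their two hubs. A chain is \emph{tame} if it is plain and all its non-trivial tufts belong to one hub. A flower is \emph{tame} if it is plain, all its non-trivial tufts belong to one hub, and either this hub is the center or these tufts have two vertices each.

\begin{theorem}\label{main}
Let $F$ be a fan-tree, $\Phi$ a tame flower, $\Phi_0$ a $0$-flower, $\Psi$ a tame chain, and $\Psi_\rho$ a $\rho$-chain for each $\rho\ge0$. Then the graphs that contain no subdivision of any of these graphs form a clean class.
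\end{theorem}

The proof is completed in Section~\ref{final}. To apply the theorem we need one lemma. We will use the following operation on flowers: if a strand has a tuft of the center at each end, subdivide an edge between these tufts three times and make the middle new vertex a hub. This makes plain any flower in which every tuft contains an end of its strand.

\begin{lemma}\label{tame}
If $H$ satisfies the conditions of Theorem~\ref{char}, then some subdivision of $H$ is a tame chain and some subdivision of $H$ is a tame flower.
\end{lemma}

\begin{proof}
Let $h=|V(H)|$, and let $x$ meet all cycles of $H$, as in Lemma~\ref{apex}. Consider a subdivision of $H$ that is an $h$-chain or an $h$-flower. The vertices of a non-trivial tuft lie in triangles, so they are vertices of $H$. Thus no tuft has $h+1$ vertices, and every tuft contains an end of its strand. All triangles contain $x$, so all non-trivial tufts belong to one hub $u$. It follows that the $h$-chain is tame.

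Make the $h$-flower plain, call it $\Phi$, and let $v$ be its center. We may assume that $u\ne v$ and that $u$ has a tuft with at least three vertices. Three consecutive ones form with $u$ a diamond $\Delta$ of $H$.

\sta{\label{claws}No path of $H-\Delta$ joins two distinct claw centers of $H$.}

Take a subdivision of $H$ that is a $1$-flower. In it, a branch vertex that is not a hub has degree three and lies in a triangle. So every claw center of $H$ is a hub. After the center is deleted, each component has at most one hub and all cycles are triangles. Hence the center lies on the subdivided copy of $\Delta$, and \eqref{claws} follows.\medskip

Every cycle meets $\Delta$, because $x\in\Delta$. So each hub of $\Phi$ other than $u,v$ is joined to $v$ by at most one strand, and lies on no cycle. If such a hub has degree at most two, remove it from the set of hubs; $\Phi$ remains a plain flower. The other such hubs are claw centers of $H$, so by \eqref{claws} at most one of them is joined to $v$. If none is, then $\Phi$ is a tame flower with center $u$. Suppose then that $z$ is joined to $v$. If $v$ has degree at most two, removing $v$ from the set of hubs again gives a tame flower with center $u$.

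So let $v$ be a branch vertex. By \eqref{claws}, $v$ is not a claw center of $H$. The edge of $H$ leaving $v$ towards $z$ lies on no cycle, so the other neighbors of $v$ in $H$ are pairwise adjacent. There are exactly two of them, because $H-x$ is a forest. The triangle they form with $v$ becomes a cycle of $\Phi$ through two strands that join $v$ to $u$. This triangle is therefore $uvw$ for some $w$. One of the two strands is the interior of the subdivided edge $uv$. On the other, either the tuft of $u$ is trivial and $w$ has degree two, or the tuft is non-trivial and $w$ is its vertex nearest to $v$. Undo the subdivision of the edges $uv,vw,wu$, and remove $v$ from the set of hubs. Now $v$ and $w$ lie in one tuft of $u$, at the end of a strand joining $u$ to $z$. This is a tame flower with center $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{char}]
One direction is Theorem~\ref{onlyif}. For the other, apply Theorem~\ref{main}. By Lemma~\ref{apex} we may take $F$ to contain $H$, and by the hypothesis and Lemma~\ref{tame} we may take all the other graphs to be subdivisions of $H$.
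\end{proof}

\begin{proof}[Proof of Corollary~\ref{trifree}]
Given a subdivision as described, we may assume that the added paths have length at least three. With the roots as hubs, it is a $\rho$-chain and a $\rho$-flower for every $\rho$, so Theorem~\ref{char} applies.

Conversely, let $\FH$ be clean. Then $H$ is outerplanar, and some subdivision of $H$ is a $1$-flower, say with center $x$. Its tufts are trivial, so they contain ends of their strands. Make this flower plain, and remove from the set of hubs each hub of degree at most two that is joined to $x$ by exactly one strand. If at most two hubs are now joined to $x$, we are done. Otherwise $x$ is a branch vertex with neighbors in three components of $H-x$, each of which contains a branch vertex of $H$ or two neighbors of $x$. Now consider a subdivision of $H$ that is a $1$-chain. In it, every branch vertex is a hub and every cycle contains two hubs. So $x$ is joined to three different hubs, which is impossible in a chain.

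The statement about forests follows, since if a tree has exactly three branch vertices, then they lie on a path.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{twotypes}]
Take connectifications of the two types in which the added paths have length $\max\{\sigma,3\}$. Use as hubs the roots and, for the star type, the new vertex. The one of star type is a fan-tree, a tame flower and a $0$-flower. The one of path type is a tame chain and a $\rho$-chain for every $\rho$. A subdivision of either contains a $\sigma$-connectification of $F$ of the same type, obtained by shortening the pendant paths. So the first assertion follows from Theorem~\ref{main}.

For the second, all $\sigma$-connectifications of one type are subdivisions of a single tree with at least four branch vertices. Now apply Corollary~\ref{trifree}.
\end{proof}

We also verify the example from the introduction, where $x$ is adjacent to all vertices of a path $p_1\cdots p_n$. Let $n=5$. Subdividing the edges at $p_3$ twice gives a $\rho$-chain and $\rho$-flower with hubs $x,p_3$, for every $\rho\ge1$. Subdividing the edges at $p_2$ and $p_4$ twice gives a $0$-chain with hubs $p_2,x,p_4$, and subdividing all edges of the path gives a $0$-flower. Now let $n=6$. In a $0$-chain, $x$ would be a hub with tufts on six strands. By $2$-connectivity, each of these also has a tuft of one of the two hubs next to $x$. These two hubs have degree at most three, so both occur and no strand has tufts of both. Then $x$ is a cut vertex, a contradiction.

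\section{Webs in constellations}\label{constellations}

To find a subdivision of a web in a constellation $(S,\cL)$, we identify the hubs with vertices of a set $U\subseteq S$ and reserve a separate member of $\cL$ for each strand. In it we need a subpath that \emph{realizes} the strand, that is, a subdivision of the strand with the same edges to the hubs.

For $u,v\in U$, an \emph{$a$-link from $u$ to $v$} is a subpath whose first vertex is its only neighbor of $u$, which has exactly $a$ neighbors of $v$, one of them its last vertex, and which has no neighbors of other vertices of $U$. Suppose that the web is plain with fewer than $d$ vertices, and that the constellation is $d$-ample. Then such a link realizes any strand with a trivial tuft of $u$ and a tuft of $v$ of size $a$. Its subpaths realize any strand with only one of these tufts, or with none.

\begin{lemma}\label{interrupted}
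For every tame flower $\Phi$ and every $0$-flower $\Phi_0$, if $n$ is large enough, then every $n$-ample interrupted $n$-constellation contains a subdivision of $\Phi$ or of $\Phi_0$.
\end{lemma}

\begin{proof}
Let $m\ge4$ exceed $|V(\Phi)|$ and $|V(\Phi_0)|$. Let $S_0$ consist of the first $m$ vertices of $S$, and $S_1$ of the next $2m+3$. Between neighbors of two distinct vertices below $x$ there is a neighbor of $x$. Therefore:

\sta{\label{count}A subpath containing neighbors of $j$ distinct vertices below $x$ contains at least $j-1$ neighbors of $x$.}

Suppose first that all non-trivial tufts of $\Phi$ belong to the center. Let $x$ be the last vertex of $S_1$, and let $U=S_0\cup\{x\}$. For $y\in S_0$, every path has a neighbor of $y$ and a neighbor of another vertex of $S_0$ with no neighbor of $S_0$ between them. Every vertex of $S_1$ has a neighbor between these two, so $x$ has at least $m$ by \eqref{count}. Thus every path has an $a$-link from $y$ to $x$ for each $a\le m$, and we find a subdivision of $\Phi$ with center $x$.

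Now suppose that the non-trivial tufts have two vertices and belong to a hub $u$ other than the center. Call a pair $y<x$ in $S_1$ \emph{doubled} on a path if $y$ has two neighbors on it with no neighbor of $x$ between them. Assume that some pair is doubled on $m$ paths, and let $U=S_0\cup\{y,x\}$. For each of these paths $L$, every component of $L\setminus N(x)$ has neighbors of at most one vertex of $U$, and some component has two neighbors of $y$. So $L$ has a $1$-link from $x$ to each other vertex of $U$, and a $2$-link from $x$ to $y$. We find a subdivision of $\Phi$ with center $x$ and with $u=y$.

Otherwise, as $n$ is large, there are $m$ paths on which no pair is doubled. List $S_1$ in order as a set $Y$ of $m$ vertices, then $m+1$ middle vertices, then $x$, then $v$. Consider one of these $m$ paths. Any two neighbors of $Y\cup\{x\}$ on it have a neighbor of $v$ between them, and so are more than $m$ apart. Between any two neighbors of $Y$, every middle vertex has a neighbor, and so $x$ has at least $m$. By \eqref{count} applied to $S_0$, each $y\in Y$ has at least three neighbors on the path. Hence for each $y\in Y$ there is a subpath with just one neighbor of $Y$, adjacent to $y$, and with $m$ neighbors of $x$ on either side of it. Take $x$ as the center and the other hubs from $Y$. Then each strand of $\Phi_0$ is realized inside one of these subpaths.
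\end{proof}

In the next proof, the separating sets $Q_i$ are used as in \cite[Section 4]{tw16}, and claim \eqref{aligned} is in the spirit of the alignment arguments of \cite{tw12}.

\begin{lemma}\label{zigzag}
Let $q\ge1$, let $\Psi$ be a tame chain, and let $\Psi_\rho$ be a $\rho$-chain for each $\rho\ge0$. If $n$ is large enough, then every $n$-ample $q$-zigzagged $n$-constellation contains a subdivision of $\Psi$ or of some $\Psi_\rho$.
\end{lemma}

\begin{proof}
Let $m>|V(\Psi)|$, and let $m'>|V(\Psi_\rho)|$ for all $\rho<m$.

\sta{\label{aligned}There exists $n'$ with the following property. If, in an $m'$-ample $n'$-constellation, each vertex of $S$ has fewer than $m$ neighbors on each path, then the constellation contains a subdivision of some $\Psi_\rho$.}

Fix a path. The \emph{span} of a vertex of $S$ is the shortest subpath containing all its neighbors on this path. Either many spans are pairwise disjoint, or many share a vertex $p$. In the second case, all but at most one of the corresponding vertices of $S$ have neighbors on both sides of $p$. Keep only those vertices, and only one side of $p$. This lowers the maximum number of neighbors, so the first case occurs within $m$ rounds. We may further assume that all remaining vertices of $S$ have equally many neighbors on the remaining subpath.

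Do this for $mm'$ paths in turn. By the Erd\H{o}s--Szekeres theorem, we may keep $m'+2$ vertices whose spans occur in the same order on all these paths, up to reversal. On some $m'$ of the paths the number of neighbors is the same, say $\rho+1$. Take the second, third and subsequent vertices as the hubs of $\Psi_\rho$. Every strand is then realized on each of these $m'$ paths. Thus \eqref{aligned} holds.\medskip

Fix $mn'+m$ paths of the given constellation. Choose subsets $Q_0<Y_1<Q_1<\dots<Y_m<Q_m$ of $S$, where $|Q_i|=q$ and the $Y_i$ are large. A subpath with neighbors of vertices both below and above $Q_i$ has a neighbor of $Q_i$.

On each fixed path, and for $1\le i<m$, take a minimal subpath $K_i$ from a neighbor of $Q_{i-1}$ to a neighbor of $Q_{i+1}$. Let $K_i^-$ be its part up to the first neighbor of $Q_i$, and $K_i^+$ its part from the last neighbor of $Q_i$ onwards. By minimality and ampleness, $K_i$ has no neighbor of $Y_j$ for $j\notin\{i,i+1\}$. Likewise $K_i^-$ has no neighbor of $Y_{i+1}$, and $K_i^+$ has none of $Y_i$. Call $K_i^-$ a \emph{$Y_i$-piece} and $K_i^+$ a \emph{$Y_{i+1}$-piece}.

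By the pigeonhole principle, shrink each $Y_i$ to $\max\{q,n'\}$ vertices that have equally many neighbors in any given $Y_i$-piece. This common number is positive, since the constellation is $q$-zigzagged. If, for some $i$, there are $n'$ paths with a $Y_i$-piece in which the number is less than $m$, then \eqref{aligned} applies. Otherwise there are $m$ paths on which all these numbers are at least $m$. Choose $y_i\in Y_i$ and let $U=\{y_1,\dots,y_m\}$. On each of these paths, $K_i$ contains $a$-links from $y_i$ to $y_{i+1}$ and from $y_{i+1}$ to $y_i$, for all $a\le m$. This gives a subdivision of $\Psi$.
\end{proof}

\section{Sweeping a linkage}\label{sweeping}

In Sections~\ref{sweeping}--\ref{growing} we fix $s$ and $t$, and all constants may depend on them. Let $\cG$ be the class of $t$-clean graphs that do not have $K_{s,s}$ as an induced minor.

A \emph{sweep} of a linkage $\cL$ assigns to each vertex of $V(\cL)$ an integer time of \emph{birth} and a later integer time of \emph{death}. The vertex is \emph{alive} on the closed interval between them, its \emph{lifetime}. We require that
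\begin{itemize}
\item all first vertices are born at time $0$, and all last vertices die at a common final time;
\item every vertex that is not first on its path is born when its predecessor dies; and
\item adjacent vertices of $V(\cL)$ have intersecting lifetimes.
\end{itemize}
The next lemma is a form of the standard argument that minimal linkages have small pathwidth.

\begin{lemma}\label{sweep}
Let $\cL$ be a linkage from $A$ to $B$ such that no proper subset of $V(\cL)$ contains $|\cL|$ disjoint $A$--$B$ paths. Then $\cL$ has a sweep.
\end{lemma}

\begin{proof}
We keep one current vertex on each path, initially the first. The vertices before it are dead and those after it are unborn. We ensure that no dead vertex has an unborn neighbor, which gives the third requirement. If at time $\tau$ there are no unborn vertices, then $\tau$ is the final time.

Otherwise, form a digraph on the paths that have unborn vertices, with an arc from $P$ to $P'$ for each unborn neighbor in $P'$ of the current vertex of $P$. Let $\mathcal K$ be a strong component that no arc leaves. Each arc in $\mathcal K$ lies on a directed cycle, and rerouting the paths along this cycle gives $|\cL|$ disjoint connected sets meeting $A$ and $B$. By minimality no vertex is skipped. So each unborn neighbor of a current vertex in $\mathcal K$ is the successor of a current vertex in $\mathcal K$. At time $\tau$, advance by one vertex on every path of $\mathcal K$.
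\end{proof}

Fix a sweep. For a non-integer time $\tau$, let $T(\tau)$ be the set of vertices alive at $\tau$; it has one vertex on each path. A connected subset of $V(\cL)$ meets $T(\tau)$ whenever it has a vertex born before $\tau$ and a vertex dying after $\tau$. For an interval $W$, let $P[W]$ be the subpath of $P$ formed by the vertices alive at some time in $W$.

A \emph{window} is an interval $W=[\tau,\tau']$ between $0$ and the final time, where $\tau<\tau'$ are non-integers. A $T(\tau)$--$T(\tau')$ path in $V(\cL)$ \emph{crosses} $W$; all its vertices are alive at some time in $W$. The window is \emph{busy} for a set of paths if their subpaths $P[W]$ pairwise touch and none of their vertices is alive throughout $W$.

\begin{lemma}\label{hierarchy}
For all $k,m$ there exists $\nu$ with the following property. Let $\cL$ be a linkage of $\nu$ paths in a graph in $\cG$, with a sweep, and suppose that no $k$ of its paths are pairwise anticomplete. Then there are $P_1,\dots,P_m\in\cL$ and windows $W_c=[\tau_{c-1},\tau_c]$, for $1\le c\le m$, such that:
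\begin{enumerate}[\rm(a)]
\item if $a<b$, then $P_a[0,\tau_{b-1}]$ is anticomplete to $P_b[0,\tau_{b-1}]$, and $P_a[W_b]$ touches $P_b[W_b]$;
\item each $W_c$ is busy for $\{P_1,\dots,P_{c-1}\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Ramsey's theorem, many paths $L_1,L_2,\dots$ of $\cL$ pairwise touch. Let $f(a,b)$ be the first time at which two adjacent vertices of $L_a$ and $L_b$ are both alive; this is an integer. By Ramsey's theorem again, we may assume that the signs of
\[f(c,d)-f(a,b)\qquad\text{and}\qquad f(a,d)-f(b,c)\]
do not depend on the choice of $a<b<c<d$. If either sign is zero, then $f$ is constant on all pairs from a large set of paths. At most two vertices of a path are alive at any one time, so this contradicts Lemma~\ref{smallsets}. Reversing the order if necessary, we may assume that the first sign is positive.

Put $P_c=L_{3c}$, $\tau_c=f(3c+1,3c+2)+\frac12$ and $W_c=[\tau_{c-1},\tau_c]$. For $a<b$, the time $f(3a,3b)$ lies in $W_b$ if the second sign is positive, and in $W_a$ if it is negative.

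\sta{\label{comb}For some $q$ depending only on $s$ and $t$, there do not exist $q$ indices $c$ and $q$ pairwise anticomplete paths, disjoint from the corresponding $P_c$, such that each of these paths touches each $P_c[W_c]$.}

Split $P_c[W_c]$ into its first vertex, its last vertex and its interior. By the bipartite Ramsey theorem, we may pass to many indices and many paths for which the touching always involves the same one of the three parts. The interiors are pairwise anticomplete, since their lifetimes lie inside different windows. Among many single vertices, $s$ are pairwise non-adjacent. In each case $K_{s,s}$ is an induced minor. Thus \eqref{comb} holds.\medskip

If the second sign were negative, then the indices $c\le q$ and the paths $P_b[0,\tau_q]$ with $q<b\le2q$ would contradict \eqref{comb}. So it is positive, and (a) holds.

For $c<d$, write $W_{c,d}=[\tau_{c-1},\tau_{d-1}]$. Pass to a large set of indices on which each of the following questions has a constant answer. For $a<b<c<d$, does $P_a[W_{c,d}]$ touch $P_b[W_{c,d}]$? For $a<c<d$, is $P_a[W_{c,d}]$ a single vertex? If the first answer were no, let $a$ range over the first $q$ indices, let $c$ be the next index, and let $d$ be the last. The paths $P_a[W_{c,d}]$ touch $P_e[W_e]$ whenever $c\le e<d$, contrary to \eqref{comb}. So the first answer is yes. The second is then no, since there is no $K_t$. Choose indices $c_1<\dots<c_{m+1}$ from our set. The paths $P_{c_i}$ and the windows $W_{c_i,c_{i+1}}$ satisfy (a) and (b).
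\end{proof}

Korhonen \cite{korhonen} proved that a graph of bounded degree and large treewidth has a large grid, and so a large wall, as an induced minor. Aboulker et al.\ \cite[Lemma 3.6]{aboulker} proved that a $t$-clean graph has no large wall as an induced minor. Together these give:

\begin{theorem}[\cite{aboulker,korhonen}]\label{degree}
For every $d$, the graphs of maximum degree at most $d$ that are induced minors of $t$-clean graphs have bounded treewidth.
\end{theorem}

\begin{lemma}\label{narrow}
There exists $k_1$ such that for every $n$ there exists $g$ with the following property. Let $\cL$ be a linkage of at most $n$ paths in a graph in $\cG$, with a sweep. Then a union of $g$ consecutive windows, each busy for $\cL$, is not crossed by $k_1$ pairwise anticomplete paths.
\end{lemma}

\begin{proof}
Choose $k_1\ge2$ so that the treewidth in Theorem~\ref{degree} is less than $k_1-1$ when $d=s+3$. Let $M$ be large in terms of $n$ and $s$, and let $g=2M^n$.

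The \emph{width} of a window is the maximum number of pairwise anticomplete paths crossing it. It is at most $n$, and it does not decrease when the window shrinks. Suppose that the whole union has width at least $k_1$. Split it into $M$ parts, each made of equally many of the given windows. If some part has larger width, repeat with that part. The width cannot increase $n$ times. So we reach consecutive busy windows $W_i=[\tau_{i-1},\tau_i]$, for $1\le i\le M$, which all have the same width $k\ge k_1$ as their union. Each consists of at least two of the original windows, so the sets $T_i=T(\tau_i)$ are pairwise anticomplete.

Let $Q_1,\dots,Q_k$ be pairwise anticomplete $T_0$--$T_M$ paths. No $Q_j$ returns to $T_{i-1}$ after visiting $T_i$. Otherwise it would contain two anticomplete paths crossing $W_i$, and $W_i$ would have width more than $k$.

Consider only the indices $i$ divisible by $6$ with $i\le M-3$. The set $V_i$ of vertices alive at some time in $W_i$ is connected and meets every $Q_j$. Call the components of $V_i\setminus(Q_1\cup\dots\cup Q_k)$ the \emph{bridges} of $W_i$. For each bridge, record the set of those $j$ for which it touches $Q_j$. These sets form a connected hypergraph on $\{1,\dots,k\}$. As $M$ is large, many windows give the same hypergraph $\mathcal E$.

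The vertices of $V_i$ and their neighbors in $V(\cL)$ have lifetimes inside $(\tau_{i-3},\tau_{i+2})$. So bridges of different windows are anticomplete. Hence every member of $\mathcal E$ has fewer than $s$ elements, as otherwise $K_{s,s}$ is an induced minor. For each $i$, cut each $Q_j$ just before its first vertex in $T_{i+3}$. Since $Q_j$ never returns, its vertices with a neighbor in a bridge of $W_i$ lie in one of the resulting pieces, and different windows use different pieces.

Divide the windows with hypergraph $\mathcal E$ into $k$ consecutive groups. Choose at most one bridge from each window, so that every member of $\mathcal E$ is represented in every group. Contract each piece and each chosen bridge, and delete all other vertices. The resulting induced minor has maximum degree at most $s+3$. It has $k$ disjoint paths coming from the $Q_j$, and $k$ disjoint connected sets, one for each group, that each meet all these paths. The unions of one such path and one such set form a bramble of order at least $k$. So the treewidth is at least $k-1$, a contradiction.
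\end{proof}

\section{Separating balls}\label{balls}

We first show that if many disjoint paths cannot be replaced by anticomplete ones, then in some induced subgraph a single small ball is responsible. The proof adapts the sparsification method of Korhonen \cite{korhonen}; see \cite{gkl,hnst} for its use in induced versions of Menger's theorem. The coloring is built in the same way as the neighborhood covers of \cite{gks}. By a theorem of Dvo\v{r}\'ak \cite{dvorak}, the $t$-clean graphs have bounded expansion, and so by a theorem of Zhu \cite{zhu} their weak coloring numbers are bounded. We use the following instance.

\begin{theorem}[\cite{dvorak,zhu}]\label{wcol}
There exists $c$ such that the vertices of every $t$-clean graph can be ordered with the following property. For each vertex $v$, at most $c$ vertices $u$ (including $v$) are joined to $v$ by a walk of length at most $9$ on which $u$ is the least vertex.
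\end{theorem}

\begin{lemma}\label{ball}
For all $k,d$ there exists $\nu$ such that if a $t$-clean graph $G$ has $\nu$ disjoint $A$--$B$ paths, then either
\begin{itemize}
\item $G$ has $k$ pairwise anticomplete $A$--$B$ paths; or
\item some induced subgraph $G'$ of $G$ has $d$ disjoint $A$--$B$ paths, and has a vertex $z$ whose ball of radius $4$ in $G'$ meets every $A$--$B$ path of $G'$.
\end{itemize}
\end{lemma}

\begin{proof}
Take the order from Theorem~\ref{wcol}. Greedily give the vertices labels from $\{1,\dots,c\}$, so that the label of $v$ differs from that of every $u\ne v$ as in that theorem. Let $\mu(v)$ be the least vertex of $N^3[v]$, and \emph{color} $v$ with the label of $\mu(v)$. Suppose that $v,v'$ are at distance at most $3$ and $\mu(v)<\mu(v')$. Then $\mu(v)$ is the least vertex on a walk of length at most $9$ from $\mu(v')$ through $v'$ and $v$ to $\mu(v)$, so $v$ and $v'$ have different colors. Let $U_i$ consist of the vertices of color $i$ and their neighbors. It follows that each component of $U_i$ lies in a ball of radius $4$ of $G$.

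Let $\nu_i=kd^{c-i}$ and $\nu=\nu_0$. We try to construct induced subgraphs $G=G_0\supseteq G_1\supseteq\dots\supseteq G_c$ such that, for $i\ge1$, $G_i$ is the union of $\nu_i$ disjoint $A$--$B$ paths, and each of its vertices $v$ of color at most $i$ has degree at most $2-|\{v\}\cap A|-|\{v\}\cap B|$ in $G_i$. If we succeed, the $k$ paths of $G_c$ are pairwise anticomplete.

Given $G_{i-1}$, contract each component of $G_{i-1}\cap U_i$. Suppose that the resulting graph has $\nu_i$ disjoint paths between the images of $A$ and $B$. Lift them to $A$--$B$ paths of $G_{i-1}$, and let $G_i$ be their union. Each contracted set meets at most one of these paths. So a vertex of color $i$ in $G_i$ has all its neighbors in $G_i$ on its own path, as required.

Otherwise, Menger's theorem gives sets $Z_1,\dots,Z_p$ with $p<\nu_i$, each inside a ball of radius $4$ of $G$, whose union meets all $A$--$B$ paths of $G_{i-1}$. Let $G^j=G_{i-1}\setminus(Z_1\cup\dots\cup Z_j)$, and let $\kappa_j$ be the maximum number of disjoint $A$--$B$ paths in $G^j$. Since $\kappa_0\ge d\nu_i$ and $\kappa_p=0$, we have $\kappa_{j-1}-\kappa_j\ge d$ for some $j$. Let $Y$ be a set of $\kappa_j$ vertices meeting all $A$--$B$ paths of $G^j$, and let $Z_j\subseteq N^4[z]$. Then $G'=(G^{j-1}\setminus Y)\cup N^4[z]$ satisfies the second outcome.
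\end{proof}

The next lemma is the heart of the proof. It rests on the following case of the coarse Menger theorem for two paths. Put $r=774$.

\begin{theorem}[Albrechtsen, Huynh, Jacobs, Knappe and Wollan {\cite[Theorem 2]{ahjkw}}; see also \cite{gp}]\label{twopaths}
For all sets $X,Y$ of vertices in a graph, either there are two $X$--$Y$ paths at distance at least $6$ from each other, or some ball $N^r[z]$ meets every $X$--$Y$ path.
\end{theorem}

\begin{lemma}\label{merge}
For every $n$ there exists $d$ with the following property. Let $G$ be $t$-clean, let $x,y\in V(G)$ and $B\subseteq V(G)$, and suppose that
\begin{enumerate}[\rm(i)]
\item $G-y$ has $d$ disjoint $N(y)$--$B$ paths;
\item some path from $x$ to $B$ is at distance more than $3r$ from $y$; and
\item for some $z_0$ at distance more than $5r$ from $B$, the ball $N^r[z_0]$ meets every $\{x,y\}$--$B$ path.
\end{enumerate}
Then there are a path $R$ from $x$ to $y$ in $G\setminus B$, a vertex $w\in R-y$, and $n$ disjoint $N(w)$--$B$ paths in $G\setminus R$ that are anticomplete to $R-w$.
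\end{lemma}

\begin{proof}
Let $X=\{x,y\}$. Call $z$ a \emph{barrier} if $N^r[z]$ meets every $X$--$N^r[z_0]$ path. The vertex $z_0$ is one. The ball around a barrier meets every $X$--$B$ path, so by (ii) every barrier is at distance more than $2r$ from $y$. Choose a barrier $z$ nearest to $y$, and let $D=N^{r+3}[z]$.

If a ball $N^r[z']$ met every $X$--$D$ path, then $z'$ would be a barrier. It would also be nearer to $y$ than $z$, because its ball meets a shortest path from $y$ to $D$. So Theorem~\ref{twopaths} gives $X$--$D$ paths $P$ and $Q$ at distance at least $6$. One starts at $x$ and the other at $y$; we fix later which is called $Q$. Let $p,q$ be their last vertices, and let $U=(P-p)\cup(Q-q)$. Then $y\in U$ and $U\cap D=\emptyset$.

\sta{\label{far}The set $B$ is at distance more than $2r+5$ from $P\cup Q$.}

Since $z$ is a barrier, $U$ avoids $N^r[z_0]$. If $J$ is a path from $P\cup Q$ to $B$, then $U\cup J$ contains an $X$--$B$ path, and so $J$ meets $N^r[z_0]$. By (iii), $J$ has length more than $4r$. Thus \eqref{far} holds.\medskip

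On each path from (i), take the last vertex that is in $U$ or has a neighbor in $U$. It is not in $B$, and hence not in $U$. It has neighbors in exactly one of $P-p$ and $Q-q$. Name $P$ and $Q$ so that this is $Q-q$ for at least half of the paths. Take the final segments of these paths, starting at the chosen vertices, and replace them by a vertex-minimal linkage with the same sets of ends inside their union. We obtain a large linkage $\cL$ to $B$, which has a sweep by Lemma~\ref{sweep}. It is disjoint from $U$ and anticomplete to $P-p$, and its first vertices are exactly its vertices with a neighbor in $Q-q$. Each $L\in\cL$ meets $N^r[z]$, since $(Q-q)\cup L$ contains an $X$--$B$ path. Discard the member of $\cL$ containing $p$, if there is one.

Let $E$ be the union of $N^r[z]$ and a shortest path from $p$ to $z$. Since $Q-q$ is non-empty, $Q$ is at distance exactly $r+3$ from $z$. Every vertex of $E$ is in $N^r[z]$ or within distance two of $p$. So $E$ is at distance at least three from $Q$. Also $E-p\subseteq N^{r+2}[z]$, so $E-p$ is anticomplete to $P-p$.

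\sta{\label{legs}After passing to a large subset of $\cL$, there are a path $Y$ in $E$ from $p$ to a vertex $u$, and possibly empty sets $Z_L\subseteq E\setminus Y$ for $L\in\cL$, with the following properties. The set $Y\cup Z_L$ is a path beginning with $Y$ and disjoint from $L$, and its last vertex $z_L$ is its only vertex with a neighbor in $L$. Moreover, $Z_L$ is anticomplete to $L'\cup Z_{L'}$ for all $L'\ne L$.}

Fix a breadth-first search tree of $E$ rooted at $p$. Its paths from $p$ are induced and have at most $2r+4$ vertices. Let $b$ be large, and let $|\cL|$ be large in terms of $b$. Suppose that some vertex of $E$ has neighbors in $b$ members of $\cL$. Take the tree path from $p$ to that vertex, and discard the members that meet it. For many of the others, the first vertex of the tree path with a neighbor in them is the same vertex $u$. So the claim holds with all $Z_L$ empty.

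Now suppose that there is no such vertex. For each $L$, let $Y_L$ be a shortest tree path from $p$ to a vertex with a neighbor in $L$. It exists because $L$ meets $E$, and it is disjoint from $L$. Each $Y_L$ touches at most $(2r+4)b$ members of $\cL$. So we may pass to a large subset in which $Y_L$ is anticomplete to $L'$ whenever $L\ne L'$. The last vertices of the $Y_L$ are now distinct leaves of a subtree of bounded depth, so some vertex $u$ of this subtree has many children. Keep one $L$ for each child, let $Y$ be the tree path to $u$, and let $Z_L=Y_L\setminus Y$. By Lemma~\ref{smallsets}, many of the $Z_L$ are pairwise anticomplete. Thus \eqref{legs} holds.\medskip

Let $f_L$ and $l_L$ be the first and last neighbors of $z_L$ on $L$. Since $E$ is at distance at least three from $Q$, the vertex $f_L$ is not first on $L$; let $e_L$ be its predecessor. By Lemma~\ref{smallsets}, we may assume that $|\cL|=2n+1$ and that the sets $\{e_L,f_L,l_L\}$ are pairwise anticomplete. Let $L^-$ be the part of $L$ up to $e_L$, and $L^+$ the part from $l_L$ onwards.

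Choose $M\in\cL$ so that $f_M$ is born as early as possible, say at time $\tau$. The vertices of $M^-$ die by time $\tau$, and only $e_M$ dies at $\tau$. For $L\ne M$, no vertex of $L^+$ is born before $\tau$, and only $l_L$ can be born at $\tau$. As $e_M$ and $l_L$ are non-adjacent, $M^-$ is anticomplete to $L^+$.

Form $R$ by following $P$, then $Y\cup Z_M$, then $M$ backwards from $f_M$ to its first vertex $a$, and finally $Q$ backwards from the first neighbor of $a$ on $Q$. By the properties above, $R$ is an induced path with ends $x$ and $y$. It avoids $B$, by \eqref{far} and because $M$ meets $B$ only in its last vertex. For $L\ne M$, the path $Z_L\cup L^+$ is disjoint from $R$. Its only possible edges to $R$ are the edge from its first vertex to $u$, and edges from $L^+-l_L$ to $f_M$.

If $f_M$ has no neighbor in $L^+$ for $n$ members $L\neq M$, take $w=u$ and the paths $Z_L\cup L^+$. Otherwise $f_M$ has a neighbor in $L^+-l_L$ for $n$ members $L\ne M$. Then take $w=f_M$, and the parts of these members from the last neighbor of $f_M$ onwards. In both cases $w\notin U$, and so $w\ne y$.
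\end{proof}

\section{Growing a fan-tree}\label{growing}

A \emph{strong $k$-block} consists of at least $k$ vertices and, for each pair of them, $k$ internally disjoint paths between the pair, such that paths for different pairs meet only in common ends. We need two results on these.

\begin{theorem}[Abrishami, Alecu, Chudnovsky, Hajebi and Spirkl {\cite[Theorem 6.5]{tw7}}]\label{block}
For every $k$, every $t$-clean graph of sufficiently large treewidth has a strong $k$-block.
\end{theorem}

\begin{lemma}[Chudnovsky, Hajebi and Spirkl {\cite[Lemma 3.6]{tw17}}]\label{noblock}
There exists $k_2$ such that no graph in $\cG$ has a strong $k_2$-block in which, for each pair, the paths between that pair have pairwise anticomplete interiors.
\end{lemma}

In \cite{tw17} there is a further outcome, an induced subdivision of a large complete graph with every edge subdivided. It does not occur in a $t$-clean graph.

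Let $k=\max\{k_1,k_2\}$, with $k_1$ from Lemma~\ref{narrow}. A linkage $\cL$ from $A$ to $B$ is \emph{narrow} if $V(\cL)$ does not contain $k$ pairwise anticomplete $A$--$B$ paths. Any linkage from $A$ to $B$ inside a narrow one is narrow.

\begin{lemma}\label{grow}
For every fan-tree $F$ and every $n$ there exists $\nu=\nu(F,n)$ with the following property. Let $G\in\cG$, let $x\in V(G)$, and let $\cL$ be a narrow linkage of $\nu$ paths from $N(x)$ to a set $B$ in $G-x$. Then there exists $X\subseteq V(\cL)\setminus B$ such that $X\cup\{x\}$ is a subdivision of $F$ with root $x$, and $V(\cL)$ contains $n$ disjoint $N(x)$--$B$ paths anticomplete to $X$.
\end{lemma}

\begin{proof}
We use induction on $|V(F)|$; the case of one vertex is trivial. If deleting the root disconnects $F$, then $F$ is the union of two smaller fan-trees sharing only the root. Apply the inductive hypothesis to the first, retaining enough paths to apply it to the second.

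We may therefore assume that $F$ consists of its root, a path $v_1\cdots v_p$ containing all neighbors of the root, and disjoint fan-trees $F_1,\dots,F_p$ rooted at $v_1,\dots,v_p$. Here $v_1$ is adjacent to the root. Call $i$ \emph{spoked} if $i>1$ and $v_i$ is adjacent to the root.

Set $n_p=1$. For $i=p,\dots,1$, let $d_i$ be given by Lemma~\ref{merge} for $\nu(F_i,n_i)$, and let $n_{i-1}$ be given by Lemma~\ref{ball} for $k$ and $d_i$. Let $g>5r$ satisfy Lemma~\ref{narrow} for $n_0$, and put $c_i=n_0+5gi$. Let $\nu$ be given by Lemma~\ref{hierarchy} for $k$ and $m=c_p+n$.

We may assume that $\cL$ is vertex-minimal, so that it has a sweep. Take $P_1,\dots,P_m$ and $\tau_0,\dots,\tau_m$ from Lemma~\ref{hierarchy}. Call $P_1,\dots,P_{n_0}$ the \emph{fine} paths; every window $W_c$ with $c>n_0$ is busy for them. Part (a) of that lemma gives:

\sta{\label{late}If $a<b$, then every vertex of $P_a$ with a neighbor in $P_b$ dies after $\tau_{b-1}$.}

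For $i=0,\dots,p$ we construct a set $X_i$, a vertex $y_i$ and a linkage $\cM_i$ such that:
\begin{itemize}
\item $X_i\cup\{x\}$ is a subdivision, with root $x$, of the subgraph of $F$ induced by the root and $F_1,\dots,F_i$, and $y_i$ corresponds to $v_i$ (with $y_0=x$);
\item $\cM_i$ consists of $n_i$ paths from $N(y_i)$ to vertices of fine paths that are alive at $\tau_{c_i}$, and it is disjoint from $X_i\cup\{x\}$ and anticomplete to $(X_i\cup\{x\})\setminus\{y_i\}$;
\item $X_i\cup V(\cM_i)\subseteq P_1\cup\dots\cup P_{c_i}$, and all vertices of this set, except the last vertices of $\cM_i$, die before $\tau_{c_i}$.
\end{itemize}
Let $X_0=\emptyset$, and let $\cM_0$ consist of the fine paths up to time $\tau_{c_0}$.

Now let $i\ge1$, and write $c=c_{i-1}$ and $y=y_{i-1}$. Let $V$ be the union of the final segments of fine paths that start at the last vertices of $\cM_{i-1}$. For $0\le j\le5$, let $A_j$ be the set of vertices of $V$ alive at $\tau_{c+jg}$. Let $V^*$ be the set of vertices of $V$ alive at some time in $[\tau_{c+2g},\tau_{c+3g}]$. Then $V^*$ has $n_{i-1}$ disjoint $A_2$--$A_3$ paths, but by Lemma~\ref{narrow} it does not have $k$ pairwise anticomplete ones. So Lemma~\ref{ball} gives $G^*\subseteq V^*$ with $d_i$ disjoint $A_2$--$A_3$ paths, and a vertex $z_0$ whose ball of radius $4$ in $G^*$ meets every $A_2$--$A_3$ path of $G^*$.

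Let $b=c+g$. If $i$ is spoked, let $S=P_b[0,\tau_b]$ and let $x'$ be the first vertex of $S$. Otherwise let $S=\emptyset$, and let $x'\in A_2$ be the first vertex of one of the $d_i$ paths. Every vertex of $S$ dies before $\tau_{b+1}$, by Lemma~\ref{hierarchy}(b). Let $G'$ be the union of $\{y\}$, $V(\cM_{i-1})$, $S$, $G^*$, and the vertices of $V\setminus V^*$ born before $\tau_{c+4g}$. The properties of $\cM_{i-1}$ and \eqref{late} imply:

\sta{\label{isolated}The only possible edge between $(G'\cup V)\setminus\{y\}$ and $(X_{i-1}\cup\{x\})\setminus\{y\}$ is $xx'$, and it is present exactly when $i$ is spoked.}

Next we show:

\sta{\label{hyp}The hypotheses of Lemma~\ref{merge} hold in $G'$ for $x'$, $y$, $A_4$ and $d_i$.}

Extending the $d_i$ paths of $G^*$ in both directions along the fine paths, and then back along $\cM_{i-1}$, gives (i).

There is a path from $x'$ to $A_4$ in $G'$ all of whose vertices lie in $S$ or die after $\tau_{b-1}$. This is clear if $i$ is not spoked. Otherwise it holds because $P_b[W_b]$ touches $P_a[W_b]$ for every fine path $P_a$. By \eqref{late}, any path from $y$ to this path reaches a vertex dying after $\tau_{b-1}$ before it enters $S$. So it contains vertices of $V$ alive at each of the $g$ times $\tau_c,\dots,\tau_{b-1}$. These vertices are distinct, because the windows are busy. This gives (ii).

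In the same way, $z_0$ is at distance at least $g$ from $A_4$. Every $\{x',y\}$--$A_4$ path of $G'$ contains an $A_2$--$A_3$ path, which lies in $G^*$. This gives (iii), and \eqref{hyp} holds.\medskip

Take $R$, $w$ and the $\nu(F_i,n_i)$ paths from Lemma~\ref{merge}. Let $R'=R$ if $i$ is spoked, and otherwise let $R'$ be the part of $R$ from $y$ to $w$. Extend the paths from $A_4$ to $A_5$ along the fine paths. Since $R$ avoids $A_4$, every vertex of $R\setminus\{x\}$ dies before $\tau_{c+4g}$, and so the added vertices are anticomplete to $R$. The resulting linkage from $N(w)$ to $A_5$ is narrow by Lemma~\ref{narrow}, because each $N(w)$--$A_5$ path in it contains an $A_4$--$A_5$ path inside $V$.

Apply the inductive hypothesis to $F_i$, $w$ and this linkage, obtaining a set $X'$ and a linkage $\cM_i$ of $n_i$ paths. Put $y_i=w$ and $X_i=X_{i-1}\cup(R'\setminus\{x\})\cup X'$. The part of $R$ from $y$ to $w$ subdivides the edge $v_{i-1}v_i$, or the edge from the root to $v_1$ if $i=1$. If $i$ is spoked, then $xx'$ and the rest of $R$ subdivide the edge from the root to $v_i$. By \eqref{isolated} and Lemma~\ref{merge} there are no unwanted edges. In particular $X'$ and $\cM_i$ are anticomplete to $x$, since they avoid $x'\in R$ and are anticomplete to $y$. So the three properties hold for $i$.

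Finally, let $X=X_p$. Its vertices die before $\tau_{c_p}$, so it avoids $B$. By \eqref{late}, it is anticomplete to the $n$ paths $P_b$ with $c_p<b\le m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fantree}]
Let $G\in\cG$ have large treewidth. By Theorem~\ref{block}, $G$ has a strong $k'$-block with $k'=\max\{k,\nu(F,1)\}$. For each pair $x,y$ of its vertices, the interiors of the corresponding paths form a linkage from $N(x)$ to $N(y)$. If none of these linkages were narrow, choosing $k$ pairwise anticomplete paths inside each would contradict Lemma~\ref{noblock}. So one of them is narrow, and Lemma~\ref{grow} gives a subdivision of $F$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{final}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $t$. Choose $n$ large enough for Lemma~\ref{interrupted}, and for Lemma~\ref{zigzag} with $q=2t^2$. Let $s$ be given by Theorem~\ref{xvi} for $n$ and $t$. Let $G$ be a $t$-clean graph that contains no subdivision of $F$, $\Phi$, $\Phi_0$, $\Psi$ or any $\Psi_\rho$.

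By Lemmas~\ref{interrupted} and~\ref{zigzag}, $G$ contains no $n$-ample $n$-constellation that is interrupted or $2t^2$-zigzagged. Hence, by Theorem~\ref{xvi}, $K_{s,s}$ is not an induced minor of $G$. Theorem~\ref{fantree} now bounds the treewidth of $G$ in terms of $s$, $t$ and $F$.
\end{proof}

\end{document}
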